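\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\begin{center}
{\large\bf Exact One-Loop Unification in a 6D $SO(10)$ Orbifold GUT\\
with Broken $B-L$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compute the one-loop gauge couplings of the six-dimensional $SO(10)$
orbifold GUT to all orders in the $B-L$ breaking VEVs and in the
brane-localized masses, for a torus of any shape. The sum over the deformed
Kaluza-Klein towers reduces to a finite determinant, built from brane masses
and theta constants, times the normalization of the massless fields. In the
minimal model, the correction previously estimated to grow as
$M_{B-L}^2/M_c^2$ sums to zero. Masses at two different fixed points can
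instead shift the QCD coupling by a term that is invisible in the zero-mode
theory. We also give a model with the minimal bulk content whose one-loop
prediction for the QCD coupling is independent of the $B-L$ scale.
\end{abstract}

Orbifold GUTs use boundary conditions in extra dimensions to break the unified
group and to separate the Higgs doublets from their colored
partners~\cite{oguts}. The unknown gauge kinetic terms at the fixed points are
small when the volume is large, so the Kaluza-Klein (KK) spectrum controls the
prediction for the QCD coupling. For $SO(10)$ in six dimensions~\cite{abc},
the boundary conditions leave an extra $U(1)$ besides the Standard Model (SM)
group. Realistic models break it with Higgs fields and remove the unwanted zero
modes with brane superpotentials~\cite{abc42,abcflavor}. Both ingredients mix
and shift the KK levels.

The KK threshold corrections in these models were obtained by
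Lee~\cite{lee1,lee2}, building on Ref.~\cite{gls}. That calculation uses the
undeformed towers on a rectangular torus. The effect of the deformation was
estimated as $M_{B-L}^2/M_c^2$, with $M_{B-L}$ the mass scale of the extra
color triplets and $M_c$ the compactification scale, and it was dropped.
However, the data then favor $M_{B-L}\sim M_c$, where the estimate is not
small. Two questions were therefore left open in Ref.~\cite{lee1}. What do the
deformed towers contribute? Is there a consistent model in which unification
does not constrain the $B-L$ scale?

In this paper we answer both questions. We derive a one-loop formula that
holds for VEVs of any size below the cutoff, for general superpotentials at all
four fixed points and for any complex structure. We apply it to the two models
of Ref.~\cite{lee1}, and then to a third one in which the $B-L$ scale cancels.

Several ingredients are known. In four dimensions, supersymmetric thresholds
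split into a holomorphic part and wave function factors~\cite{kl}, and Lucas
and Raby showed that gauge boson masses cancel against the determinant of the
Higgs mass matrix~\cite{lucas}. We extend that cancellation to KK towers.
Thresholds with brane masses have been studied in five
dimensions~\cite{5d}. In six dimensions, the spectrum with a brane mass was
analyzed in Ref.~\cite{dudas}, and free towers on a general torus were summed
in Ref.~\cite{ghilencea}. What we add is the exact summation of the deformed
6D towers, with its consequences for unification.

The extra dimensions form the orbifold $T^2/Z_2$, with
$z=x^5+ix^6\sim z+2\pi R_5\sim z+2\pi R_5\tau$. We write
$\tau_2={\rm Im}\,\tau$, $R_6=\tau_2R_5$, $V=4\pi^2R_5R_6$ and
$M_c=1/\sqrt V$. The fixed points $z_0=0$, $z_1=\pi R_5$, $z_2=\pi R_5\tau$ and
$z_3=z_1+z_2$ preserve $SO(10)$, the Pati-Salam group, $SU(5)\times U(1)_X$ and
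flipped $SU(5)$, respectively. The bulk gauge multiplet consists of a 4D vector
multiplet and an adjoint chiral multiplet $\Sigma$. A hyper multiplet consists
of two chiral multiplets $(H,H')$. Each SM component of the vector multiplet or
of $H$ is even at $z_0$ and has parities $p=(p_1,p_2)$ at $z_1,z_2$ and
$p_3=p_1p_2$ at $z_3$. The fields $\Sigma$ and $H'$ have the opposite parities.
The assignments are~\cite{abc,abc42}
\be
\begin{array}{c|cccc}
p&(+,+)&(-,+)&(+,-)&(-,-)\\ \hline
{\bf 45}&{\rm SM}\times U(1)_X&X+{\rm c.c.}&U,E+{\rm c.c.}&Q+{\rm c.c.}\\
{\bf 10}&H^c&G^c&H&G\\
{\bf 16}&L&D^c,N^c&Q&U,E
\end{array}\label{table}
\ee
where $X=({\bf 3},{\bf 2})_{-5/6}$, and $H,H^c$ and $G,G^c$ in the second row
are the doublets and triplets of the $\bf 10$. For each hyper multiplet, $p$ is
further multiplied by a chosen pair of signs $(\eta_1,\eta_2)$. A
$\overline{\bf 16}$ has the conjugate components, with the same parities. The
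irreducible bulk anomaly cancels if $N_{10}=N_{16}+2$~\cite{anomaly}.

The charged components of the hyper multiplets belong to five SM
representations $r$, which we call types, or to their conjugates $\bar r$.
Writing $T$ for the type of $D^c$ and $G^c$, their Dynkin indices are
\be
\begin{array}{c|ccccc}
r&Q&U&E&T&L\\ \hline
(t_1,t_2,t_3)&(\frac1{10},\frac32,1)&(\frac45,0,\frac12)&(\frac35,0,0)
&(\frac15,0,\frac12)&(\frac3{10},\frac12,0)\\[2pt]
c_r=t_3-\frac{12}7t_2+\frac57t_1&-\frac32&\frac{15}{14}&\frac37&\frac9{14}
&-\frac9{14}
\end{array}\label{indices}
\ee
The SM adjoint has $t_a=C_a=(0,2,3)$, and $X+{\rm c.c.}$ has $t_a=5-C_a$.

Let $x_i$ be the position vector of $z_i$. The momenta in a tower of parity $p$
satisfy $e^{2ik\cdot x_i}=p_i$. We normalize a zero mode to have unit wave
function, so that all brane couplings are 4D couplings:
\be
H=H_0+\sqrt2\sum_k{}'H_k\cos(k\cdot x),\qquad
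H'=-\sqrt2\sum_k{}'H'_k\sin(k\cdot x).\label{modes}
\ee
A primed sum runs over pairs $\pm k\neq0$, and $H_0$ exists only for
$p=(+,+)$. The bulk superpotential $H'(\partial_5+i\partial_6)H$~\cite{agw}
becomes $\sum'\kappa H'_kH_k$ with $\kappa=k_5+ik_6$. We give the branes a
thickness $1/\Lambda$ by multiplying each mode in a brane coupling by
$f_k=f(|k|/\Lambda)$. The function $f$ is smooth, equals one near the origin
and vanishes for $|k|>\Lambda$. Zero modes and brane fields will be called
light fields, whether or not they acquire a mass.

We make three assumptions.
\begin{itemize}
\item[(i)] The kinetic terms are canonical, and the brane fields are singlets
or parts of $\bf 10$, $\bf 16$ and $\overline{\bf 16}$. The superpotential
$W_i$ at $z_i$ is any function, invariant under the local group, of the brane
fields and of the components of $H$ and $H'$ that are even there.
\item[(ii)] The VEVs belong to SM singlet light fields, in the bulk or on the
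branes. Each $W_i$ is stationary, and the bulk and brane $D$-terms vanish.
\item[(iii)] The massless charged multiplets are those of the MSSM, and no
combination of them consists of KK modes alone.
\end{itemize}
Then the one-loop $\overline{\rm DR}$ gauge couplings, at a scale $\mu$ below
all heavy masses, are
\be
\frac{8\pi^2}{g_a^2(\mu)}=\frac{8\pi^2}{g_u^2}+\Delta^l_a+b'_a\ln\frac M\mu
+\sum_p\beta^p_a\,\ell_p
-\sum_rt_a(r)\ln\bigg[\frac{|F_r|^2}{M^{2n_r}}\det Z_r\det Z_{\bar r}\bigg].
\label{main}
\ee
Here $g_u$ is the unified coupling, $\Delta^l_a$ is the contribution of the
localized gauge kinetic terms renormalized at the scale $M$, and
$b'_a=(33/5,1,-3)$. The coefficient $\beta^p_a$ is the total index of the
components of the $\bf 45$ with parity $p$, minus that of the components of all
$H$'s with parity $p$. The functions $\ell_p$ describe the free towers,
\be
\ell_{++}=\ln\big(M\sqrt{V\tau_2}\,|\eta(\tau)|^2\big),\qquad
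\ell_p=\ln\Big|\frac{\vartheta_p}{\eta(\tau)}\Big|\quad{\rm otherwise},
\label{ell}
\ee
with $(\vartheta_{+-},\vartheta_{--},\vartheta_{-+})
=(\vartheta_2,\vartheta_3,\vartheta_4)$. These are the Jacobi functions
$\vartheta(\nu|\tau)$, taken at $\nu=0$ when no argument is shown.

The last term of eq.~(\ref{main}) contains the whole effect of the VEVs and
brane masses on the spectrum. To define it, expand $\sum_iW_i$ around the
vacuum and write the quadratic terms of type $r$ as $\bar y^Tm\,y$. The finite
vector $y$ lists the type $r$ fields that occur, a bulk field having one entry
for each fixed point, and $\bar y$ does the same for $\bar r$. By (iii), we can
label the massless multiplets by a set of light fields, such that each
multiplet has coefficient one along its own label and zero along the others.
The matrix $Z_r$ is their tree-level K\"ahler metric in this basis. Apart from
the labels, there remain $n_r$ light fields of type $r$ and as many of type
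$\bar r$. Let $w$ and $\bar w$ be the matrices, with entries $0$ or $1$, that
give their contributions to $y$ and $\bar y$. Then
\be
F_r=\det\begin{pmatrix}1+Sm&-w\\ \bar w^Tm&0\end{pmatrix}.\label{F}
\ee
The only nonzero entries of $S$ join a component $H(z_i)$ to its partner
$H'(z_j)$. For thin branes they equal $s_p(z_i-z_j)$, where
\be
s_p(z)=\pi R_6\,\frac{\vartheta_2\vartheta_3\vartheta_4}{\vartheta_p}\,
\frac{\vartheta_p(\nu)}{\vartheta_1(\nu)},\qquad \nu=\frac z{2\pi R_5}.
\label{szego}
\ee
Since $H$ and $H'$ are never even at the same point, the pole at $z=0$ is not
reached and $F_r$ is finite. If no $H'$ occurs in the brane masses, then $S=0$
and $F_r=\det(\bar w^Tmw)$ is the determinant of the zero-mode mass matrix.

We now derive eq.~(\ref{main}). In the $\overline{\rm DR}$ scheme, a chiral
multiplet of mass $m_h$ adds $t_a\ln(M/m_h)$ to $8\pi^2/g_a^2$. A massive
vector multiplet, including the chiral multiplet it absorbs, adds
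$-2t_a\ln(M/m_h)$, and there are no constant terms~\cite{akt,kl}. Let $\cM$ be
the matrix of second derivatives of the full superpotential between all chiral
fields of types $\bar r$ and $r$, including $\Sigma$. Let $\cM_V^2$ be the mass
matrix of the vectors of type $r$, if there are any. In units $M=1$, the heavy
states of types $r$ and $\bar r$ contribute
\be
-t_a(r)\ln\Xi_r,\qquad
\Xi_r=\frac{\det'(\cM^\dagger\cM)}{(\det\cM_V^2)^2},\label{Xi}
\ee
where $\det'$ is the product of the nonzero eigenvalues. Because the bulk VEVs
are constant, each level with $|k|>\Lambda$ forms a separate finite block. The
remaining levels and the light fields form one more finite block. The algebra
below applies to each block. The towers of $X$ and of the SM adjoint are not
deformed, since these generators annihilate the VEVs and no hyper multiplet or
brane field has their quantum numbers.

The first step is an identity for a matrix $\cM$ with a kernel. Let the columns
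of $Y$ and $\bar Y$ be bases of $\ker\cM$ and $\ker\cM^T$. Choose coordinates
on which they restrict to invertible square matrices $Y_0$ and $\bar Y_0$, and
let $\cN$ be $\cM$ with the corresponding columns and rows deleted. Then
\be
{\det}'(\cM^\dagger\cM)=|\det\cN|^2\,
\frac{\det Y^\dagger Y}{|\det Y_0|^2}\,
\frac{\det\bar Y^\dagger\bar Y}{|\det\bar Y_0|^2}.\label{lemma}
\ee
Indeed, the right-hand side is independent of the bases, so we may take
$Y=\binom{-B}{1}$ and $\bar Y=\binom{-\bar B}{1}$. The conditions $\cM Y=0$ and
$\bar Y^T\cM=0$ give
\be
\cM=\binom{1}{\bar B^T}\,\cN\,(1\ \ B).
\ee
The size of $\cN$ equals the rank of $\cM$, so $\cN$ is invertible and
\be
{\det}'(\cM^\dagger\cM)=|\det\cN|^2\det(1+BB^\dagger)\det(1+\bar B\bar B^\dagger).
\ee
Using $\det(1+BB^\dagger)=\det(1+B^\dagger B)=\det Y^\dagger Y$, and the same
for $\bar B$, we obtain eq.~(\ref{lemma}).

The second step removes the gauge boson masses. A gauge parameter $\omega$ of
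type $r$ shifts the chiral fields by $K\omega$. Up to a phase it shifts
$\Sigma_k$ by $\kappa\,\omega_k$, and it shifts the Higgs fields in proportion
to their VEVs. By eq.~(\ref{table}) these vectors have no zero modes, so
$\kappa\neq0$. Gauge invariance and the stationarity of the $W_i$ give
$\cM K=0$. The form factor preserves this relation, because it smears $\omega$
and the bulk fields in the same way. The vector mass matrix involves the
anticommutator of two generators, and their commutator gives a $D$-term, which
vanishes. Hence $K^\dagger K=\cM_V^2$. Likewise $\cM^T\bar K=0$ and
$\bar K^\dagger\bar K=(\cM_V^2)^T$ for type $\bar r$.

Any null vector of $\cM$ can be shifted by some $K\omega$ so that its $\Sigma$
components vanish. We may therefore take $Y=(K,\psi)$, where the columns of
$\psi$ are the labelled massless wave functions in the gauge $\Sigma=0$. We
delete all the $\Sigma_k$ and the labels. Then $Y_0$ is block triangular, and
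\begin{gather}
|\det Y_0|^2=\prod_{\rm vec}|k|^2,\qquad
\det Y^\dagger Y=\det\cM_V^2\,\det Z_r,\\
Z_r=\psi^\dagger\big[1-K(K^\dagger K)^{-1}K^\dagger\big]\psi.\label{Zdef}
\end{gather}
The product runs over the vector levels of type $r$. The same holds for
$\bar Y$. When we insert these into eqs.~(\ref{lemma}) and (\ref{Xi}), the
factors of $\det\cM_V^2$ cancel:
\be
\Xi_r=\frac{|\det\cN|^2}{\prod_{\rm vec}|k|^4}\,\det Z_r\det Z_{\bar r}.
\label{Xi2}
\ee

The third step evaluates $\det\cN$. The bulk VEVs enter the bulk superpotential
only through $H'\Sigma\langle H\rangle$, which has been deleted. So $\cN$
consists of the free KK mass matrix $\cM_0={\rm diag}(\kappa)$ of the hyper
multiplets and the brane terms. Write $y=A\phi+wa$ and
$\bar y=\bar A\bar\phi+\bar w\bar a$, where $\phi$ are the KK modes and $a$ are
the remaining light fields. The entries of $A$ and $\bar A$ are the mode
functions in eq.~(\ref{modes}) at the fixed points, multiplied by $f_k$.
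Consider
\be
\begin{pmatrix}\cM_0&\bar A^Tm&0\\-A&1&-w\\0&\bar w^Tm&0\end{pmatrix}.
\ee
The Schur complement of its middle block is $\cN$. That of its first block is
the matrix in eq.~(\ref{F}), with $S=A\cM_0^{-1}\bar A^T$. Thus
$\det\cN=F_r\det\cM_0$, and
\be
\Xi_r=\frac{\prod_{\rm hyp}|k|^2}{\prod_{\rm vec}|k|^4}\;
|F_r|^2\det Z_r\det Z_{\bar r}.\label{Xi3}
\ee
The first factor is the result for the free towers. For a level with
$|k|>\Lambda$ it is the only factor. There the Higgsed vectors and the hyper
multiplets they absorb are degenerate and cancel each other, as in
Ref.~\cite{hw}.

To find $S$, note that $\cM_0^{-1}$ only joins $H_k$ to $H'_k$. If $H$ is even
at $z_i$, then $\sin(k\cdot x_i)=0$, and the entry between $H(z_i)$ and
$H'(z_j)$ is
\be
-2\sum_k{}'f_k^2\,\frac{\cos(k\cdot x_i)\sin(k\cdot x_j)}{\kappa}
=\sum_kf_k^2\,\frac{e^{ik\cdot(x_i-x_j)}}{i\kappa}.\label{Ssum}
\ee
Here $p\neq(+,+)$, since $H'$ is even somewhere. The distribution
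$s_p=\sum_ke^{ik\cdot x}/(i\kappa)$ has periodicities $p$, and obeys
$(\partial_5+i\partial_6)s_p=V\delta^2(x)$ in a cell around the origin. It is
therefore meromorphic, with one simple pole per cell, of residue $V/2\pi$ at
$z=0$. The function (\ref{szego}) has these properties, because
$\vartheta_1'(0)=\pi\vartheta_2\vartheta_3\vartheta_4$. The difference of two
such functions is bounded, entire and antiperiodic in some direction, so it
vanishes. Finally, eq.~(\ref{Ssum}) is $s_p$ smeared over a distance
$1/\Lambda$ around a regular point, and it tends to $s_p(z_i-z_j)$ as
$\Lambda\to\infty$.

The last step is the sum over the free towers. By eq.~(\ref{Xi}), a component
of $H$ contributes $-t_a\ell_p$ and a component of the $\bf 45$ contributes
$+t_a\ell_p$, where $\ell_p=\sum'_k\ln(|k|^2/M^2)$. Dimensional reduction
defines this sum by zeta function regularization. Thus $2\ell_p$ is the
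logarithm of the determinant of the flat torus Laplacian in units of $M^2$.
That determinant equals $M^2V\tau_2|\eta(\tau)|^4$ for periodic functions with
the zero mode omitted, and $|\vartheta_p/\eta(\tau)|^2$ in the other three
cases~\cite{rs}. This gives eq.~(\ref{ell}). Adding the running due to the MSSM
fields completes the derivation of eq.~(\ref{main}).

The metric $Z_r$ is also explicit. A massless solution with fixed point values
$y$ has KK components $-\cM_0^{-1}\bar A^Tmy$. Suppose that $K^\dagger\psi=0$,
as is always the case for $r=T,L$. Then
\be
Z_r=\psi_0^\dagger\psi_0+(my)^\dagger\cG\,(my),\qquad
\cG_{ij}=\sum_{k\neq0}f_k^2\,\frac{\cos k\cdot(x_i-x_j)}{|k|^2},\label{Z}
\ee
where $\psi_0$ is the light part of $\psi$, and $\cG$ joins entries of $\bar y$
that belong to the same bulk field. Its diagonal elements grow as
$\cG_p\simeq(V/2\pi)\ln(\Lambda\sqrt V)$. This is the classical running of
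brane couplings in codimension two~\cite{gw,dudas}. It is absent, and $Z_r=1$,
when the massless fields have no brane mass terms.

As a check, take one mass $m$ at $z_0$ between components of two hyper
multiplets, with parities $p$ and $p'$. It is a rank two perturbation of the
hermitian matrix with off-diagonal blocks $\cM$ and $\cM^\dagger$. Hence, at
Euclidean momentum $q$,
\be
\frac{\det(q^2+\cM^\dagger\cM)}{\det(q^2+\cM^\dagger\cM)|_{m=0}}
=1+|m|^2q^2\,\hat\cG_p(q)\,\hat\cG_{p'}(q),\qquad
\hat\cG_p(q)=\sum_k\frac{f_k^2}{q^2+|k|^2}.
\ee
For $q\to0$ this behaves as $|m|^2/q^2$, $1+|m|^2\cG_{p'}$ or $1$, according to
whether both components, only the first or neither has a zero mode. All three
cases agree with eq.~(\ref{Xi3}). For $q$ far above the KK scale, Poisson
resummation shows that $\hat\cG_p(q)$ becomes independent of $p$. A cutoff on
$q$ would therefore treat the doublets and triplets of an $SO(10)$ invariant
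mass term alike. In general, another choice of brane regulator amounts to a
change of local terms, such as $\Delta^l_a$. Such terms at $z_0$ and $z_2$ are
$SU(5)$ invariant even if they depend on the VEVs, so they do not affect
unification.

We turn to the prediction for the QCD coupling. It is fixed by
\be
\delta\equiv8\pi^2\Big(\frac1{g_3^2}-\frac{12}7\frac1{g_2^2}
+\frac57\frac1{g_1^2}\Big)
=2\pi\Big(\frac1{\alpha_s}-\frac1{\alpha_s^{SGUT,0}}\Big),
\ee
where $\alpha_s^{SGUT,0}$ is the 4D prediction without GUT thresholds. Using
$\vartheta_2\vartheta_3\vartheta_4=2\eta^3(\tau)$, we define
\be
{\cal L}=\ell_{++}-\ell_{-+}=\ln\frac M{M_K},\quad
M_K=\frac2{\sqrt{V\tau_2}\,|\vartheta_2\vartheta_3|},\quad
\sigma=\ell_{+-}-\ell_{--}=\ln\Big|\frac{\vartheta_2}{\vartheta_3}\Big|.
\ee
From eqs.~(\ref{table}) and (\ref{indices}), the free towers contribute to
$\delta$ as follows:
\begin{align}
{\bf 45}:&\quad-\tfrac37{\cal L}+3\sigma,\qquad\qquad
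{\bf 10}:\quad\tfrac9{14}\eta_1({\cal L}+\sigma),\nonumber\\
{\bf 16},\overline{\bf 16}:&\quad\tfrac{15}{14}\eta_1({\cal L}+\sigma)
-\tfrac37\eta_1\eta_2({\cal L}-\sigma).
\end{align}
Their sum is $(\frac67-\tilde b){\cal L}+\gamma\sigma$, with
\begin{align}
\tilde b&=\frac97-\frac9{14}\sum_{10}\eta_1-\frac{15}{14}\sum_{16}\eta_1
+\frac37\sum_{16}\eta_1\eta_2,\label{bt}\\
\gamma&=3+\frac9{14}\sum_{10}\eta_1+\frac{15}{14}\sum_{16}\eta_1
+\frac37\sum_{16}\eta_1\eta_2.
\end{align}
Suppose, as in Ref.~\cite{lee1}, that the brane fields fill complete $SU(5)$
multiplets. The sum of $c_r$ over the hyper multiplet zero modes is
$\tilde b-\frac97$, and the MSSM Higgs pair accounts for $-\frac97$. Hence
$\tilde b=2\sum_rc_rn_r$, and we find
\be
\delta=\frac67\ln\frac M{M_K}
+\gamma\ln\Big|\frac{\vartheta_2}{\vartheta_3}\Big|
-\sum_rc_r\ln\bigg[\frac{|F_r|^2}{M_K^{2n_r}}\det Z_r\det Z_{\bar r}\bigg]
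+\tilde\Delta^l.\label{delta}
\ee
Here $\tilde\Delta^l$ comes from the localized gauge kinetic terms at $z_1$ and
$z_3$.

For imaginary $\tau$, the free part agrees with
Ref.~\cite{lee2}.\footnote{Two of the theta functions in Ref.~\cite{lee1} lack
a factor ${\rm e}^{-\pi\tau_2/4}$, which is present in Ref.~\cite{lee2}.}
That work uses momentum subtraction. Its scales $M_*$, $k$ and $M_{B-L}$ are
larger by a factor ${\rm e}=2.718\ldots$ than our $M$, $\mu$ and triplet mass.
For numerical illustration we adopt the choices of Ref.~\cite{lee1}. We neglect
$\tilde\Delta^l$, and take $M_*\sqrt V=22$, that is $M\sqrt V\simeq8.1$, and
$\alpha_s^{SGUT,0}=0.130\pm0.004$. The measured value
$\alpha_s(M_Z)=0.1180\pm0.0009$~\cite{pdg} then requires $\delta=4.9\pm1.5$.

Consider first the minimal model (model I)~\cite{abc42}. It has four
$\bf 10$'s, $H_1,\ldots,H_4$, with signs $(+,+)$, $(+,-)$, $(-,+)$ and $(-,-)$.
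It also has a spinor pair $\Phi,\Phi^c$ with signs $(-,+)$, and three families
at $z_0$. Thus $\tilde b=\frac{18}7$ and $\gamma=0$. The terms
\be
W_0=\chi(\Phi\Phi^c-v^2)+\lambda\Phi^c\Phi^cH_3+\lambda'\Phi\Phi H_4,
\ee
with $\chi$ a brane singlet, give $\langle N\rangle=\langle N^c\rangle=v$ and
$\langle\chi\rangle=0$. They mix the triplet towers of these fields, and also
the doublet towers. No $H'$ occurs, and the massless fields have no mass terms.
Normalizing the couplings so that the triplet zero modes have masses
$\lambda v$ and $\lambda'v$, we get $|F_T|=|\lambda\lambda'|v^2\equiv m_T^2$
and $n_T=2$. All the other $F_r$ and all the $Z_r$ equal one, so
\be
\delta_{\rm I}=\frac67\ln\frac M{M_K}+\frac{18}7\ln\frac{M_K}{m_T}.
\label{modelI}
\ee
This holds for every value of $m_T/M_c$. The individual levels do move, but
their shifts, including that of the lightest triplets, cancel in the product of
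the masses. The correction $\tilde\Delta^{B-L}$ of Ref.~\cite{lee1} is
therefore exactly zero, provided that the $B-L$ scale is defined by the
parameter $m_T$ and not by the lightest physical mass. For $\tau=i$ we have
$M_K=2.015\,M_c$, and the data select $0.26\lesssim m_T/M_c\lesssim0.86$. This
corresponds to $0.7\lesssim M_{B-L}/M_c\lesssim2.3$, a range in which the
earlier approximation was not under control.

Other brane masses do leave a trace. The superpotential of Ref.~\cite{abc42}
also contains $M_1H_1H_3+M_2H_2H_3$. These terms leave $F_r$ unchanged, but
they give the MSSM Higgs doublets KK components. By eq.~(\ref{Z}), they add the
positive amount
\be
\frac9{14}\ln\big[(1+|M_1|^2\cG_{--})(1+|M_2|^2\cG_{-+})\big]
\ee
to $\delta_{\rm I}$, and so lower $\alpha_s$.

A different effect appears when masses at two fixed points are joined by $S$.
Let us add $m_0H_3H_4$ at $z_0$ and $m_1H'_3H'_4$ at $z_1$. Only the doublets
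of $H'_{3,4}$ are even at $z_1$, and $m_0$ drops out of the triplet
determinant, so $F_T$ is unchanged. The doublets form two channels, with
$p=(-,+)$ and $p=(-,-)$. In each of them $m={\rm diag}(m_0,m_1)$ and $S$ is
off-diagonal, so that $\det(1+Sm)=1-m_0m_1s_p(z_1)^2$. The couplings
$\lambda,\lambda'$ do not alter this, because the rows of $S$ belonging to
$\Phi$ and $\Phi^c$ vanish. Equation~(\ref{szego}) gives
$s_{-+}(z_1)=\pi R_6\vartheta_3^2$ and $s_{--}(z_1)=\pi R_6\vartheta_4^2$.
Therefore $\delta_{\rm I}$ changes by
\be
\frac97\ln\big|(1-\xi\vartheta_3^4)(1-\xi\vartheta_4^4)\big|,\qquad
\xi=\pi^2R_6^2\,m_0m_1.\label{twobrane}
\ee
The coupling $m_1$ involves no zero mode, yet this term is of order one for
$|\xi|\sim1$. It can have either sign, and no local counterterm can imitate it.
Its singularities are the points at which a pair of KK doublets becomes
massless.

The flavor model of Ref.~\cite{abcflavor} (model II) has in addition
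$H_5=(-,+)$, $H_6=(-,-)$ and a spinor pair $\phi,\phi^c$ with signs $(+,+)$.
Its three families sit at $z_1$, $z_2$ and $z_3$. Here $\tilde b=\frac{18}7$
and $\gamma=\frac{12}7$. None of the terms in its superpotential contains an
$H'$, so again $S=0$. We label the massless fields by the families and the zero
modes of $H_{1,2}$. Matter parity separates the new zero modes from those of
model I. Hence $|F_T|=m_T^2|M^d|$ and $|F_L|=|M^l_4|$, where $M^d$ and $M^l_4$
are the masses joining the two new triplets and the two new doublets. We obtain
\be
\delta_{\rm II}=\delta_{\rm I}
+\frac{12}7\ln\Big|\frac{\vartheta_2}{\vartheta_3}\Big|
+\frac97\ln\Big|\frac{M^l_4}{M^d}\Big|
-\sum_rc_r\ln(\det Z_r\det Z_{\bar r}).
\ee
The last two terms are absent from the earlier treatment. They contain the
effect on unification of the brane-bulk mixing that generates the flavor
structure of this model.

We now come to the second question, and look for a model with $\tilde b=0$. We
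keep the bulk content of model I. The spinors must have signs $(-,+)$ in order
to contain the singlet zero modes. Then eq.~(\ref{bt}) gives
$\tilde b=\frac{18}7-\frac9{14}\sum_{10}\eta_1$, which vanishes only if all
four $\bf 10$'s have $\eta_1=+$. The localized anomalies of $\Phi$ and $\Phi^c$
cancel each other. Those of the $\bf 10$'s arise only at $z_2$ and $z_3$, where
they are proportional to $\sum\eta_2$ and $\sum\eta_1\eta_2$~\cite{anomaly}.
With complete families on the branes, there is thus exactly one solution
(model III):
\be
H_1,H_3=(+,+),\qquad H_2,H_4=(+,-),\qquad\Phi,\Phi^c=(-,+).
\ee
Its bulk anomalies are those of model I. The charged zero modes beyond the MSSM
are the triplets $D^c,D$ of the spinors and the doublets of $H_3,H_4$. Together
they form ${\bf 5}+\bar{\bf 5}$. We take
\be
W_0=\chi(\Phi\Phi^c-v^2)+h\,(\Phi\Phi)_{\bf 10}(\Phi^c\Phi^c)_{\bf 10}
+h'(\Phi\Phi^c)H_3H_4,
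\ee
together with the family couplings of Ref.~\cite{abc42} to $H_{1,2}$ and
$\Phi^c$. Other invariants are omitted. This choice is stable under the
non-renormalization theorem, although we have not derived it from a symmetry.

The vacuum is the same as before, since $(\Phi\Phi)_{\bf 10}$ and
$(\Phi^c\Phi^c)_{\bf 10}$ vanish on the singlet VEVs. With the couplings
suitably normalized, the charged mass terms are $hv^2(DD^c+LL^c)$ and
$h'v^2H_3H_4$. So $F_T=hv^2$, $F_L=h'v^2$, $n_T=n_L=1$ and $Z_r=1$. Since
$\gamma=\frac{18}7$, eq.~(\ref{delta}) becomes
\be
\delta_{\rm III}=\frac67\ln\frac M{M_K}
+\frac{18}7\ln\Big|\frac{\vartheta_2}{\vartheta_3}\Big|
+\frac97\ln\Big|\frac{h'}h\Big|.\label{modelIII}
\ee
The VEV has cancelled, whether it lies below or above the compactification
scale.

For $|h|=|h'|$, the square torus gives $\delta_{\rm III}\simeq0.7$, which is
too small. The second term is in fact negative for every imaginary $\tau$, but
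it can be positive for other shapes. Take $\tau=1+i/3$. This is a rectangle of
aspect ratio three, with the flipped $SU(5)$ point closest to the $SO(10)$
point. Modular transformations give
$|\vartheta_2|=\sqrt3\,\vartheta_4(0|3i)\simeq1.732$ and
$|\vartheta_3|=\sqrt3\,\vartheta_2(0|3i)\simeq0.328$. Then
\be
\delta_{\rm III}\simeq0.24+4.28\simeq4.5,\qquad
\alpha_s(M_Z)\simeq0.119\pm0.003,
\ee
where the error is that of $\alpha_s^{SGUT,0}$. Model III can thus agree with
the data at one loop for any $B-L$ scale, without a hierarchy between $h$ and
$h'$.

Equation~(\ref{main}) also fixes the overall scale. Following Ref.~\cite{hmy},
define $M_G$ from the low-energy couplings by
$8\pi^2(5/g_1^2-3/g_2^2-2/g_3^2)=36\ln(M_G/\mu)$. The types $T$ and $L$ drop
out of this combination. In models I and III there are no brane masses of types
$Q,U,E$, and the towers of these types cancel between the $\bf 45$ and
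$\Phi,\Phi^c$. Only $C_a{\cal L}$ is left, and it contributes $-12{\cal L}$. Up
to localized gauge kinetic terms, we therefore have
\be
M^2M_K=M_G^3.
\ee
This relation is independent of $v$ and of all the doublet and triplet masses.
For $\tau=i$ and the volume used above, it gives $M_K\simeq0.40\,M_G$.

To conclude, we have summed the one-loop KK threshold corrections of the 6D
$SO(10)$ orbifold GUT in the phase with broken $B-L$, without expanding in the
VEVs or the brane masses. The gauge boson masses cancel, and the deformed
towers enter only through the finite determinants $F_r$ and the metric of the
massless fields. In the minimal model this makes the simple logarithm
(\ref{modelI}) exact at one loop. Further brane masses give calculable
corrections, including the nonlocal term (\ref{twobrane}). Reversing one parity
of two $\bf 10$'s leads to a model in which unification leaves the $B-L$ scale
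free.

The localized gauge kinetic terms remain an input, as in any orbifold GUT. We
have not treated vacua with position-dependent bulk VEVs, nor two-loop effects.
The latter would bring back a weak dependence on the $B-L$ scale in model III
if its ${\bf 5}+\bar{\bf 5}$ is light.

\end{document}
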